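\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\com}{\Delta^{(1)}(Y)}
\newcommand{\eps}{\varepsilon}

\title{{\sc The exact order of the constant in Jackson's theorem for comonotone polynomial approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ change its monotonicity at $s$ points of $(-1,1)$. Iliev and Newman showed in the late 1970s that $f$ can be approximated by comonotone polynomials of degree $n$ with error $c(s)\omega(f,1/n)$, and Jackson's theorem for $f\in C^r$ was later extended in the same way. We determine how the constants in these estimates grow with $s$. The error is at most $cs\,\omega(f,1/n)$ with an absolute constant $c$ and, for $r\ge1$, at most
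\[
c(r)\left(\frac sn\right)^r\omega\left(f^{(r)},\frac sn\right).
\]
We prove matching lower estimates on all classes $W^rH^\psi$. In particular, the best constant in the comonotone Jackson inequality for $C^r$ has exact order $s^{r+1}$.

Only the extrema that lie within distance $O(1/n)$ of a neighbor contribute to this growth. Once $n$ exceeds a constant multiple of the reciprocal of the shortest interval of monotonicity, the known estimates with moduli of smoothness of higher order also hold with constants independent of $s$.
\end{abstract}

\section{Introduction and main results}

Suppose that a function has $s$ local extrema in $(-1,1)$, and that a polynomial of degree $n$ approximating it must increase and decrease exactly where the function does. How much accuracy does this requirement cost? If $n\le s$, then only constants are admissible, because the derivative of the polynomial has to have $s$ zeros. If $s$ is fixed and $n\to\infty$, then the order of approximation in Jackson's theorem is known to survive. We are interested in the whole range between these extremes.

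Let $I:=[-1,1]$, let $\|\cdot\|_A$ be the uniform norm on a set $A$, and write $\|\cdot\|:=\|\cdot\|_I$. By $\Pi_n$ we denote the real algebraic polynomials of degree $\le n$, and by $\omega_k(f,t)$ the $k$th modulus of smoothness of $f$ on $I$, with $\omega:=\omega_1$. For $s\in\N$, let $\Y_s$ consist of all collections $Y=\{y_i\}_{i=1}^s$ such that
\[
y_{s+1}:=-1<y_s<\dots<y_1<1=:y_0 .
\]
A function $f\in C(I)$ belongs to $\com$ if $(-1)^if$ is nondecreasing on $[y_{i+1},y_i]$ for $0\le i\le s$. The error of best comonotone approximation of such a function is
\[
E_n^{(1)}(f,Y):=\inf\left\{\|f-P\| : P\in\Pi_n\cap\com\right\}.
\]

The comonotone Jackson theorem states that, for $Y\in\Y_s$ and $f\in C^r(I)\cap\com$,
\begin{equation}\label{jackson}
E_n^{(1)}(f,Y)\le \frac{c(r,s)}{n^r}\,\omega\left(f^{(r)},\frac1n\right),\quad n\ge\max\{r,1\}.
\end{equation}
After the early papers \cite{NPR,PR}, it was proved for $r=0$ by Iliev \cite{Il} and Newman \cite{Ne}, for $r=1$ by Beatson and Leviatan \cite{BL}, and for all $r$ by Gilewicz and Shevchuk \cite{GS}. The stronger estimate
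\begin{equation}\label{stechkin}
E_n^{(1)}(f,Y)\le \frac{c(k,r,s)}{n^r}\,\omega_k\left(f^{(r)},\frac1n\right),\quad n\ge \mathcal N(k,r,Y),
\end{equation}
is known to be valid if
\begin{equation}\label{pairs}
r\ge2,\qquad\text{or}\quad r=1\ \text{and}\ k\le3,\qquad\text{or}\quad r=0\ \text{and}\ k\le2,
\end{equation}
and to fail for the other pairs $(k,r)$. We refer to \cite[Section 13]{KLPS} and \cite{KLS-update} for this theory, and to \cite{LS-per} for its periodic counterpart.

Much is known about the dependence of these estimates on the \emph{location} of the points $y_i$. Their \emph{number}, however, is treated as a fixed parameter. To our knowledge, the order of growth of $c(r,s)$ has not been determined for any $r$, even for Lipschitz functions, and it has not been decided whether the constant in \eqref{stechkin} has to depend on $s$. We answer both questions.

Let $\psi\not\equiv0$ be a modulus of continuity, that is, a continuous, nondecreasing and subadditive function on $[0,\infty)$ with $\psi(0)=0$. Let $W^rH^\psi$ be the class of all $f\in C^r(I)$ with $\omega(f^{(r)},t)\le\psi(t)$, $t>0$, and put
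\[
\E_n(r,\psi,s):=\sup_{Y\in\Y_s}\ \sup_{f\in W^rH^\psi\cap\com}E_n^{(1)}(f,Y).
\]
We write $A\sim B$ if $A/B$ lies between two positive constants that depend only on $r$. Our main result is the following.

\begin{theorem}\label{main}
Let $r\in\N_0$, $s\in\N$ and $n\ge\max\{r,s\}$. For every modulus of continuity $\psi$,
\[
\E_n(r,\psi,s)\sim
\begin{cases}
\min\{s\,\psi(1/n),\,\psi(1)\},& r=0,\\[1mm]
(s/n)^r\,\psi(s/n),& r\ge1.
\end{cases}
\]
\end{theorem}

Thus, for $r\ge1$, the $s$ constraints have the same effect as dividing the degree by $s$. For $r=0$ the effect can be larger: if $\psi(t)=t^\alpha$, $0<\alpha<1$, then the error is $\min\{sn^{-\alpha},1\}$ and not $(s/n)^\alpha$.

\begin{corollary}\label{cor}
The smallest constant in \eqref{jackson} satisfies $c(r,s)\sim s^{r+1}$. For $r\ge1$, the smallest constant $\tilde c(r,s)$ such that
\[
E_n^{(1)}(f,Y)\le \tilde c(r,s)\,n^{-r}\|f^{(r)}\|_{L_\infty(I)},\quad n\ge r,
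\]
for all $Y\in\Y_s$ and all $f\in\com$ with Lipschitz $f^{(r-1)}$, satisfies $\tilde c(r,s)\sim s^r$. Neither order changes if the inequalities are required only for $n\ge\mathcal N(r,s)$.
\end{corollary}

The upper estimates in Theorem~\ref{main} follow from a more precise result, in which only crowded extrema are counted. For $\delta>0$, let
\[
m(Y,\delta):=1+\#\{1\le i\le s-1 : y_i-y_{i+1}<\delta\},
\]
so that $1\le m(Y,\delta)\le s$.

\begin{theorem}\label{crowded}
For each $r\in\N_0$ there are constants $\lambda=\lambda(r)$ and $c(r)$ with the following property. If $s\in\N$, $Y\in\Y_s$, $f\in C^r(I)\cap\com$, $n\ge\max\{r,1\}$ and $m:=m(Y,\lambda/n)$, then
\[
E_n^{(1)}(f,Y)\le c(r)
\begin{cases}
m\,\omega(f,1/n),& r=0,\\[1mm]
(m/n)^r\,\omega(f^{(r)},m/n),& r\ge1.
\end{cases}
\]
\end{theorem}

If no extrema are crowded, then $s$ disappears from the estimates, and this remains true for moduli of higher order. Let $d(Y):=\min_{0\le i\le s}(y_i-y_{i+1})$.

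\begin{theorem}\label{separated}
Let $k\in\N$ and $r\in\N_0$ satisfy \eqref{pairs}. There are constants $\lambda(k,r)$ and $c(k,r)$ such that, for all $s\in\N$, $Y\in\Y_s$ and $f\in C^r(I)\cap\com$,
\[
E_n^{(1)}(f,Y)\le\frac{c(k,r)}{n^r}\,\omega_k\left(f^{(r)},\frac1n\right),\quad n\ge\frac{\lambda(k,r)}{d(Y)}.
\]
\end{theorem}

The usual way to give a localized polynomial the correct signs is to multiply it by $\prod_i(x-y_i)/(t-y_i)$, where $t$ is its center. This product may grow like the $s$th power of the distance to $t$, which makes all subsequent constants depend on $s$. We separate the problem of zeros from that of signs. A dimension count produces bounded polynomials vanishing on $Y$ for all but $m-1$ centers. The signs are then corrected by a product with \emph{alternating} exponents $\pm1$, whose size does not depend on the number of factors.

For smooth functions we use the idea of DeVore \cite{De} of treating separately the places where $f'$ is small and those where it is large. We take the general scheme from Leviatan and Shevchuk \cite{LS} and Kopotun, Leviatan and Shevchuk \cite[Sections 6--10]{KLS}: the small part is approximated through a step function, and the large part by joining local polynomials with a polynomial partition of unity. In our version each local polynomial already has the correct sign on the whole of $I$, so no correcting polynomials are needed.

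Section~\ref{notation} fixes the notation. Polynomials with prescribed zeros are constructed in Section~\ref{zeros}, and polynomials with prescribed sign changes in Section~\ref{signs}. Section~\ref{continuous} deals with continuous functions. Sections~\ref{local} and~\ref{smooth} contain the local and the global approximation of smooth functions. The lower estimates are obtained in Section~\ref{lower}, and the results stated above are deduced in Section~\ref{proofs}.

Our method does not give sharp numerical constants, and so the following question remains.

\begin{openproblem}
Let $\psi(t)=t$. Does $(n/s)\,\E_n(0,\psi,s)$ have a limit as $s\to\infty$ and $n/s\to\infty$? If it does, find this limit.
\end{openproblem}

\section{Notations and localized polynomials}\label{notation}

The letter $c$ stands for positive constants that may change from one appearance to the next, including appearances as an exponent or in a bound for a degree. They depend at most on $k$, $r$ and, where it is present, on a parameter $\gamma$, which is eventually chosen in terms of $k$ and $r$. \emph{They never depend on $s$, $Y$, the degree or the function.} The classical inequalities of Bernstein, Markov and Whitney can be found in \cite{DL}.

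For a finite set $X$, put $\pi_X(x):=\prod_{z\in X}(x-z)$, with $\pi_\emptyset:=1$. An absolutely continuous $f$ is in $\com$ if and only if $f'\pi_Y\ge0$ a.e.\ on $I$. A set is \emph{$\delta$-separated} if any two of its points are at distance at least $\delta$.

In Sections \ref{notation}--\ref{smooth}, a collection $Y\in\Y_s$ and a real number $N\ge1$ are fixed, and
\[
m:=m(Y,1/N),\qquad h:=m/N\ge1/N .
\]
Let $Y'$ be the set of those $y_i$, $1\le i\le s-1$, for which $y_i-y_{i+1}<1/N$, and let $Y'':=Y\setminus Y'$. Then $\#Y'=m-1$, and $Y''$ is $1/N$-separated.

With $I^*:=[-2,2]$, Bernstein's inequality gives
\begin{equation}\label{bern}
\|q'\|\le n\|q\|_{I^*},\quad q\in\Pi_n .
\end{equation}
If $Z\subset I$ consists of $l\ge0$ points and $g\in C^l(I)$, then the Hermite--Genocchi formula for divided differences yields
\begin{equation}\label{divdif}
\bigl|[Z,x;g]-[Z,y;g]\bigr|\le\omega(g^{(l)},|x-y|),\quad x,y\in I\setminus Z .
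\end{equation}

For $M\ge1$, let $\nu$ be the smallest odd integer $\ge4M$, and set
\[
J_M(x):=\frac{4\sin(\nu\arcsin(x/4))}{\nu x}.
\]
This is a polynomial of degree $\nu-1\le6M$ with $J_M(0)=1$, and
\begin{equation}\label{J}
|J_M(x)|\le\min\left\{1,\frac1{M|x|}\right\},\qquad J_M(x)\ge1-3M|x|,\qquad |x|\le3 .
\end{equation}
The first inequality holds on all of $[-4,4]$, and the second follows from it by Bernstein's inequality on that interval. Consequently, if $X\subset I$ is $1/(2N)$-separated, then
\begin{equation}\label{sums}
\sum_{z\in X}J_{8N}^2(x-z)\le3,\quad x\in I^*,\qquad
\sum_{z\in X\setminus\{x\}}J_{8N}^2(x-z)\le\frac12,\quad x\in X .
\end{equation}

If $h\le1$, we divide $I$ into $\lfloor2/h\rfloor$ equal closed intervals $I_j$. Note that $h\le|I_j|\le2h$.

\begin{lemma}\label{unity}
Let $h\le1$ and $\gamma\in\N$. There are polynomials $\phi_j\in\Pi_{cN}$ such that $\sum_j\phi_j\equiv1$, $\phi_j\ge c$ on $I_j$, and
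\[
0\le\phi_j(x)\le c\bigl(1+N\dist(x,I_j)\bigr)^{-\gamma},\quad x\in I .
\]
\end{lemma}

\begin{proof}
Let $K(\tau)$ be the multiple of $\bigl(\sin(\lceil N\rceil\tau/2)/\sin(\tau/2)\bigr)^{2\gamma}$ whose integral over $[-\pi,\pi]$ is $1$. This Jackson kernel satisfies $K(\tau)\le cN(1+N|\tau|)^{-2\gamma}$ for $|\tau|\le\pi$, and $K(\tau)\ge cN$ for $|\tau|\le1/N$. Define
\[
\phi_j(\cos\theta):=\int_{-\pi}^{\pi}\chi_{I_j}\bigl(\cos(\theta-\tau)\bigr)K(\tau)\,d\tau ,
\]
where $\chi_A$ is the indicator function of $A$. These are nonnegative algebraic polynomials of degree $\le cN$ with sum $1$. The integrand vanishes for $|\tau|<\dist(\cos\theta,I_j)$, which gives the upper bound. The interval $\arccos I_j$ has length at least $1/N$. Hence, if $\cos\theta\in I_j$, the indicator equals $1$ on $[0,1/(2N)]$ or on $[-1/(2N),0]$, which gives the lower bound.
\end{proof}

\section{Auxiliary results on polynomials with prescribed zeros}\label{zeros}

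The constants in the first lemma are absolute, and those in the second depend only on $\gamma$.

\begin{lemma}\label{count}
Let $\T\subset I\setminus Y$ be such that $\T\cup Y''$ is $1/(2N)$-separated. For every $t\in\T$, with at most $m-1$ exceptions, there is $\kappa\in\Pi_{cN}$ such that
\begin{equation}\label{kappa}
\kappa(t)=1,\qquad \kappa=0\ \text{ on }Y,\qquad \|\kappa\|_{I^*}\le6 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that every set $\T_0\subset\T$ of $m$ points contains a point $t$ for which \eqref{kappa} can be achieved with $\kappa\in\Pi_{96N}$. The set $X:=\T_0\cup Y''$ has $s+1$ points. Hence there are coefficients $b_z$, not all zero, for which
\[
q(x):=\sum_{z\in X}b_zJ_{8N}^2(x-z)
\]
vanishes on $Y$. Normalize them so that $\max_z|b_z|=b_t=1$ for some $t\in X$. By \eqref{sums}, $q(t)\ge1/2$ and $\|q\|_{I^*}\le3$. Since $q$ vanishes on $Y''$, we must have $t\in\T_0$, and we take $\kappa:=q/q(t)$.
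\end{proof}

At a distance $\ge h$ from the prescribed zeros there are no exceptional points, and the polynomial can also be made flat.

\begin{lemma}\label{flat}
Let $\gamma\in\N$, $a\in I$, $\emptyset\ne X\subset Y$ and $D:=\dist(a,X)\ge h$. There is $\kappa\in\Pi_{cN}$ that vanishes on $X$ and satisfies $\|\kappa\|_{I^*}\le7$ and
\begin{equation}\label{flatineq}
|1-\kappa(x)|\le c\left(\frac{h+|x-a|}{D}\right)^\gamma,\quad x\in I,\ |x-a|\le D/2 .
\end{equation}
\end{lemma}

\begin{proof}
We take $\kappa:=\kappa_1\kappa_2$, where $\kappa_1$ vanishes on $X\cap Y''$, $\kappa_2$ vanishes on $X\cap Y'$, $\|\kappa_1\|_{I^*}\le7$, $\|\kappa_2\|_{I^*}\le1$, and both factors satisfy \eqref{flatineq}.

{\bf Construction of $\kappa_1$.} By \eqref{sums}, the matrix $\bigl(J_{8N}^{2\gamma}(z-z')\bigr)_{z,z'\in X\cap Y''}$ differs from the identity by a matrix with absolute row sums $\le1/2$. So there are $b_z$, $|b_z|\le2$, such that
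\[
\kappa_1(x):=1-\sum_{z\in X\cap Y''}b_zJ_{8N}^{2\gamma}(x-z)
\]
vanishes on $X\cap Y''$. By \eqref{sums} again, $\|\kappa_1\|_{I^*}\le7$. If $|x-a|\le D/2$, then \eqref{J} and $ND\ge1$ give
\[
|1-\kappa_1(x)|\le4\sum_{i\ge0}(4ND+8i)^{-2\gamma}\le c(ND)^{-\gamma}\le c(h/D)^\gamma .
\]

{\bf Construction of $\kappa_2$.} Let $u(x):=1-J_{3/D}^2(x-a)$. By \eqref{J}, we have $0\le u(x)\le\min\{1,18|x-a|/D\}$ on $I^*$, and $u\ge8/9$ on $X$. Put $l:=m+\gamma$, and choose $v_1,\dots,v_l\in[7/8,1]$ that include all values of $u$ on $X\cap Y'$. Define
\[
A(v):=\prod_{i=1}^l\left(1-\frac v{v_i}\right),\qquad \frac1{A(v)}=:\sum_{j\ge0}a_jv^j,\qquad
\Phi(v):=A(v)\sum_{j<l}a_jv^j .
\]
(If all $v_i=1$, then $\Phi$ is the maximally flat polynomial of Herrmann \cite{He} and Daubechies \cite{Da}.) Clearly, $0<a_j\le\binom{l+j-1}{j}(8/7)^j$. The positivity of the $a_j$ shows that $0\le\Phi\le1$ on $[0,7/8)$. On $[7/8,1]$ we have $|A|\le7^{-l}$, and so
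\[
|\Phi(v)|\le7^{-l}\left(\frac87\right)^l\binom{2l-1}{l-1}\le\left(\frac{32}{49}\right)^l<1 .
\]
Finally, for $0\le v\le1/5$,
\[
0\le1-\Phi(v)\le\sum_{j\ge l}a_jv^j\le\frac{(2v)^l}{A(1/2)}\le(2v)^l\left(\frac73\right)^l\le(5v)^l .
\]
Hence $|\Phi|\le1$ and $|1-\Phi(v)|\le2\min\{1,5v\}^l\le2(5v)^\gamma$ on $[0,1]$. The polynomial $\kappa_2:=\Phi\circ u$ has the required properties, and its degree is at most $cl/D\le cm/h=cN$.
\end{proof}

\section{Polynomials with prescribed sign changes}\label{signs}

Here, too, the constants are absolute unless $\gamma$ is involved. For a set $X=\{x_1<\dots<x_l\}\subset I$ and $a\in I\setminus X$, let
\[
R(x):=R(x;X,a):=\prod_{i=1}^l\left(\frac{x-x_i}{a-x_i}\right)^{(-1)^i},\qquad D:=\dist(a,X).
\]
On the real line, $R$ has the sign of $\pi_X(x)\pi_X(a)$. Products with interlacing zeros and poles are classical (see \cite[Chapter VII]{Le}). We need the following bounds, which do not involve $l$.

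\begin{lemma}\label{product}
{\rm(i)} For real $x\notin X$,
\[
|R(x)|\le\left(1+\frac{|x-a|}{D}\right)\left(1+\frac{|x-a|}{\dist(x,X)}\right).
\]
{\rm(ii)} In the complex disc $|z-a|\le D/2$, the branch of $\log R$ vanishing at $a$ satisfies $|\log R(z)|\le\ln4$.

\noindent{\rm(iii)} Let $D\ge1/(2N)$, and let $\kappa\in\Pi_{cN}$ vanish on $X$ and satisfy $\|\kappa\|_{I^*}\le7$. Then $q:=\kappa^2R$ is in $\Pi_{cN}$, and
\[
q(x)\pi_X(x)\pi_X(a)\ge0,\qquad |q(x)|\le c(1+N|x-a|)^2,\qquad x\in I .
\]
\end{lemma}

\begin{proof}
(i) Let $u(y):=\ln\bigl(|x-y|/|a-y|\bigr)$, so that $\ln|R(x)|=\sum_i(-1)^iu(x_i)$. For $\tau>0$, the set $\{y:|x-y|>e^\tau|a-y|\}$ is an interval or is empty. The points $x_i$ in it are consecutive, and so the sum of $(-1)^i$ over them is $0$ or $\pm1$. Integrating in $\tau$, we get, for the positive part $u_+$,
\[
\Bigl|\sum_i(-1)^iu_+(x_i)\Bigr|\le\max_iu_+(x_i)\le\ln\left(1+\frac{|x-a|}D\right).
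\]
The negative part is estimated in the same way, with $x$ and $a$ interchanged.

(ii) We have
\[
\log R(z)=-\sum_{j\ge1}\frac{(z-a)^j}{j}\sum_{i=1}^l\frac{(-1)^i}{(x_i-a)^j}.
\]
On each side of $a$, the terms of the inner sum alternate in sign and have monotone moduli. Hence the inner sum is at most $2D^{-j}$ in modulus, and (ii) follows.

(iii) The poles of $R$ are simple, lie in $X$, and are at least as numerous as its zeros. So $q$ is a polynomial of degree $\le2\deg\kappa$ with the stated sign. By \eqref{bern}, $|\kappa(x)|\le\min\{7,cN\dist(x,X)\}$ on $I$, and the bound follows from (i).
\end{proof}

\begin{lemma}\label{kernel}
Let $t\in I$ satisfy $\dist(t,Y\cup\{-1,1\})\ge1/(2N)$, and suppose that \eqref{kappa} holds for some $\kappa\in\Pi_{cN}$. Then there is $K_t\in\Pi_{cN}$ such that $\int_IK_t=1$ and
\[
K_t(x)\pi_Y(x)\pi_Y(t)\ge0,\qquad |K_t(x)|\le cN(1+N|x-t|)^{-4},\qquad x\in I .
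\]
\end{lemma}

\begin{proof}
Let $q:=\kappa^2R(\cdot\,;Y,t)$. Then $q\ge0$ for $|x-t|\le1/(2N)$. By \eqref{bern} and Lemma~\ref{product}(ii), there is an absolute constant $0<\eta\le1/4$ such that $\kappa\ge1/2$ and $R\ge1/4$ for $|x-t|\le\eta/N$. Let $M:=bN$ with $b\ge1/\eta$. By \eqref{J}, $J_M(x-t)\ge1/2$ for $|x-t|\le1/(6M)$. Using Lemma~\ref{product}(iii) for $|x-t|\ge1/(2N)$, we obtain
\[
\int_Iq(x)J_M^6(x-t)\,dx\ge\frac{2^{-10}}{3M}-c\int_{1/(2N)}^\infty\frac{(Nu)^2}{(Mu)^6}\,du
\ge\frac1M\left(\frac{2^{-10}}3-\frac c{b^5}\right).
\]
Fix an absolute $b$ so large that the right-hand side is at least $c/N$, and let $K_t$ be $q(x)J_M^6(x-t)$ divided by its integral.
\end{proof}

\begin{lemma}\label{multiplier}
Under the assumptions of Lemma~\ref{flat}, there is $w\in\Pi_{cN}$ such that, for $x\in I$,
\[
w(x)\pi_X(x)\pi_X(a)\ge0,\qquad |w(x)|\le c(1+N|x-a|)^{2\gamma},
\]
and
\[
|1-w(x)|\le c\left(\frac{h+|x-a|}D\right)^\gamma\quad\text{if }\ |x-a|\le D/4 .
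\]
\end{lemma}

\begin{proof}
Take $\kappa$ from Lemma~\ref{flat} and $R=R(\cdot\,;X,a)$. Let $v\in\Pi_{\gamma-1}$ be the Taylor polynomial of $R^{-1/2}$ at $a$. By Lemma~\ref{product}(ii), $|R^{\pm1/2}|\le2$ in the disc $|z-a|\le D/2$. Cauchy's estimates give $|v(x)|\le c(1+|x-a|/D)^{\gamma-1}$ for all $x$, and
\[
|1-R(x)v^2(x)|\le c(|x-a|/D)^\gamma,\quad |x-a|\le D/4 .
\]
Since $1/D\le N$, Lemma~\ref{product}(iii) and \eqref{flatineq} show that $w:=\kappa^2Rv^2$ is as required.
\end{proof}

\section{Comonotone approximation of continuous functions}\label{continuous}

The constants in this section are absolute.

\begin{theorem}\label{step}
For every $f\in\com$ there is $P\in\Pi_{cN}\cap\com$ such that $\|f-P\|\le cm\,\omega(f,1/N)$.
\end{theorem}

\begin{proof}
At most $m+1$ of the intervals $[y_{i+1},y_i]$, $0\le i\le s$, are shorter than $1/N$. Divide each of the others into equal cells with lengths in $[1/N,2/N]$, and let $\T$ be the set of midpoints of these cells. It is $1/N$-separated, and its distance to $Y\cup\{-1,1\}$ is at least $1/(2N)$. By Lemmas~\ref{count} and~\ref{kernel}, the polynomials $K_t$ exist for all $t$ in a set $\T^*\subset\T$ with $\#(\T\setminus\T^*)\le m-1$.

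Let $\delta_t$ be the increment of $f$ over the cell with midpoint $t$. Then $\delta_t\pi_Y(t)\ge0$ and $|\delta_t|\le\omega(f,2/N)$. Set
\[
S(x):=f(-1)+\sum_{t\in\T^*}\delta_t\chi_{[t,1]}(x),\qquad
P(x):=f(-1)+\sum_{t\in\T^*}\delta_t\int_{-1}^xK_t(u)\,du .
\]
Each term of $P'\pi_Y$ is nonnegative on $I$, so $P\in\com$. The difference $f(x)-S(x)$ consists of the increments of $f$ over at most $2m$ omitted intervals and of one increment within the interval containing $x$. Hence $\|f-S\|\le(2m+1)\,\omega(f,2/N)$. Also, by Lemma~\ref{kernel},
\[
|S(x)-P(x)|\le c\,\omega(f,2/N)\sum_{t\in\T^*}(1+N|x-t|)^{-3}\le c\,\omega(f,2/N).
\]
Adding the two estimates proves the theorem.
\end{proof}

\section{Local approximation of the derivative}\label{local}

From now on the constants may depend on $k$ and $r$. In this section we assume that $h\le1$ and $\eps>0$, that $g\pi_Y\ge0$ on $I$, and that one of the following holds:
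\begin{itemize}
\item[(A)] $r\ge1$, $g\in C^{r-1}(I)$ and $h^{r-1}\omega(g^{(r-1)},h)\le\eps$;
\item[(B)] $m=1$, $g\in C^1(I)$ and $h\,\omega_k(g',h)\le\eps$.
\end{itemize}
In both cases $g$ vanishes on $Y$. In case (B), $Y$ is $h$-separated. Put $\ell:=r-1$ in case (A) and $\ell:=k$ in case (B).

Fix $a\in I$, and denote
\[
\Lambda(x):=1+\frac{|x-a|}h,\qquad \Theta(x):=1+\frac{(x-a)^2}{h^2},\qquad \Omega(x):=1+N(|x-a|-h)_+ .
\]
Then $\Theta$ is a polynomial, $\Lambda^2/2\le\Theta\le\Lambda^2$, and $\Lambda\le2\Omega$. We call $\rho\in C^\nu(I)$ \emph{$\nu$-tame} if $|\rho^{(i)}|\le ch^{-i}\Lambda^c$ on $I$ for $0\le i\le\nu$, where, as always, $c$ depends only on $k$ and $r$.

There is $T\in\Pi_\ell$ such that
\begin{equation}\label{tame}
\rho:=(g-T)/\eps\ \text{ is $(r-1)$-tame in case (A) and $1$-tame in case (B).}
\end{equation}
In case (A), take the Taylor polynomial of $g$ at $a$. In case (B), for $t\ge h$, let $T_t\in\Pi_{k-1}$ be the best approximation of $g'$ on $I\cap[a-t,a+t]$. By Whitney's inequality, its error is at most $c(t/h)^k\eps/h$. Take $t=h\Lambda(x)$. Then $|T_t-T_h|\le c\Lambda^k(x)\eps/h$ on $I\cap[a-h,a+h]$, an interval of length $\ge h$. Extrapolating to $x$, we get $|g'(x)-T_h(x)|\le c\Lambda^{2k-1}(x)\eps/h$. So \eqref{tame} holds if $T'=T_h$ and $T(a)=g(a)$.

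Let $Z$ consist of the $\min\{\ell,s\}$ points of $Y$ nearest to $a$, with ties broken arbitrarily. Let $X:=Y\setminus Z$ and, if $X\ne\emptyset$, let $D:=\dist(a,X)$. Define
\[
L_z(x):=\frac{x-z}{h\Lambda(z)},\qquad L_Z:=\prod_{z\in Z}L_z,\qquad G:=\frac g{L_Z}\ \text{ on }I\setminus Z .
\]
Note that $|L_z|\le\Lambda$, and that $L_Z$ is a positive multiple of $\pi_Z$.

\begin{lemma}\label{division}
There are a polynomial $S\in\Pi_c$ and an integer $\beta=\beta(k,r)\ge1$ such that, on $I\setminus Z$,
\begin{equation}\label{GS}
|G-S|\le c\eps\Lambda^\beta
\end{equation}
and, if $X\ne\emptyset$,
\begin{equation}\label{Gsize}
|G|\le c\eps(\Lambda+D/h)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{GS} it is enough to find $U\in\Pi_c$ such that
\begin{equation}\label{rem}
|\rho-U|\le c\Lambda^c|L_Z|\quad\text{on }I .
\end{equation}
Indeed, $T+\eps U$ then vanishes on $Z$, and we take $S:=(T+\eps U)/L_Z$. If $X\ne\emptyset$, we denote by $y$ a point of $X$ with $|y-a|=D$. In this case $\#Z=\ell$, and all points of $Z$ are within distance $D$ of $a$.

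{\bf Case (A).} We claim that, if $\rho_0$ is $\nu$-tame, $1\le\nu\le r-1$, and $z\in I$, then
\[
\rho_0=U_0+L_z\rho_1,\quad\text{where } U_0\in\Pi_c\ \text{ and $\rho_1$ is $(\nu-1)$-tame.}
\]
Choose an integer $\alpha\le c$ with $|\rho_0|\le c\Theta^\alpha$, and put $U_0:=\rho_0(z)(\Theta/\Theta(z))^\alpha$. The function $\sigma:=\rho_0-U_0$ is $\nu$-tame and vanishes at $z$. Hence
\[
\rho_1(x):=\frac{\sigma(x)}{L_z(x)}=h\Lambda(z)\int_0^1\sigma'\bigl(z+t(x-z)\bigr)\,dt
\]
is in $C^{\nu-1}(I)$. If $|x-z|\le h\Lambda(z)/2$, then $\Lambda$ stays between $\Lambda(z)/2$ and $3\Lambda(z)/2$ on the segment joining $x$ and $z$. The required bounds for $\rho_1^{(i)}(x)$ then follow by differentiating under the integral sign. For all other $x$ we have $|(1/L_z)^{(i)}(x)|\le ch^{-i}$, and they follow from the Leibniz rule. This proves the claim. Applying it successively at the points of $Z$, of which there are at most $r-1$, we obtain \eqref{rem}.

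If $X\ne\emptyset$, then $[Z,y;g]=0$ and $[Z,x;g]=g(x)/\pi_Z(x)$. Therefore, by \eqref{divdif},
\[
|G(x)|\le(h+D)^{r-1}\omega(g^{(r-1)},|x-y|)\le\eps\bigl(\Lambda(x)+D/h\bigr)^r .
\]

{\bf Case (B).} If $u\in C^1(I)$ vanishes on $Z$, then
\begin{equation}\label{vanish}
|u(x)|\le c\Lambda^k(x)|L_Z(x)|\,\bigl\||u|+h|u'|\bigr\|_{I\cap[x-h,x+h]} .
\end{equation}
Indeed, $|u(x)|$ is at most $\min\{1,\dist(x,Z)/h\}$ times the norm on the right. On the other hand, $\Lambda(z)\le\Lambda(x)+|x-z|/h$ implies $|L_z(x)|\ge\min\{1,|x-z|/h\}/(2\Lambda(x))$, and all points of $Z$ except the nearest one are at distance $\ge h/2$ from $x$.

Now let
\[
U(x):=\sum_{z\in Z}\rho(z)\left(\frac{\Theta(x)}{\Theta(z)}\right)^\alpha\prod_{z'\in Z\setminus\{z\}}\frac{x-z'}{z-z'} .
\]
Each factor in the product is at most $2\Lambda(x)\Lambda(z)$ in modulus, and its derivative is at most $1/h$ in modulus. So $U$ is $1$-tame for a sufficiently large integer $\alpha=\alpha(k)$, and \eqref{rem} follows from \eqref{vanish} with $u=\rho-U$.

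If $X\ne\emptyset$, then $|T|=\eps|\rho|\le c\eps(1+D/h)^c$ at the $k+1$ points of the $h$-separated set $Z\cup\{y\}$. Lagrange's formula gives $|T|+h|T'|\le c\eps(\Lambda+D/h)^c$. By \eqref{tame}, the same bound holds for $g$, and \eqref{Gsize} follows from \eqref{vanish} with $u=g$.
\end{proof}

\begin{lemma}\label{localpol}
There is $Q\in\Pi_{cN}$ such that $Q\pi_Y\ge0$ and $|g-Q|\le c\eps\Omega^c$ on $I$.
\end{lemma}

\begin{proof}
If $X\ne\emptyset$ and $D<8h$, then $|g|\le c\eps\Lambda^{\beta+\ell}$ by \eqref{Gsize}, and we take $Q:=0$. So assume that $X=\emptyset$ or $D\ge8h$, and let $\varsigma:=\sgn\pi_X(a)$.

Since $G\pi_X\ge0$, we have $\varsigma G\ge0$ for $|x-a|<D$, and everywhere on $I\setminus Z$ if $X=\emptyset$. For $|x-a|\ge D$, \eqref{Gsize} gives $|G|\le c\eps\Lambda^\beta$. Hence \eqref{GS} implies $\varsigma S\ge-c\eps\Lambda^\beta$ on $I$. With a sufficiently large constant $C=C(k,r)$, the polynomial
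\[
p:=L_Z\cdot(S+C\varsigma\eps\Theta^\beta)
\]
therefore satisfies
\[
\varsigma p\,\pi_Z\ge0,\qquad |g-p|\le c\eps\Lambda^\gamma,\qquad \gamma:=2\beta+\ell .
\]
If $X=\emptyset$, we take $Q:=p$. Otherwise we take $Q:=pw$, with $w$ from Lemma~\ref{multiplier}. Then $Q\pi_Y=(\varsigma p\pi_Z)(\varsigma w\pi_X)\ge0$, and it remains to estimate $p(1-w)$. By \eqref{Gsize}, $|p|\le c\eps(\Lambda+D/h)^\gamma$. If $|x-a|\le D/4$, then
\[
|p(1-w)|\le c\eps\left(\frac Dh\right)^\gamma\left(\frac{h\Lambda}D\right)^\gamma=c\eps\Lambda^\gamma .
\]
If $|x-a|>D/4\ge2h$, then $D/h\le4\Lambda$ and $1+N|x-a|\le2\Omega$, whence $|p(1-w)|\le c\eps\Omega^{3\gamma}$.
\end{proof}

\section{Comonotone approximation of smooth functions}\label{smooth}

The constants $C_0,C_1,C_2,\eta$ and $B$ below are fixed once chosen, and depend only on $k$ and $r$.

\begin{theorem}\label{global}
Let $h$, $\eps$ and $g$ satisfy the assumptions of Section~\ref{local}. If $f\in\com$ is absolutely continuous and $|f'-g|\le\eps$ a.e., then there is $P\in\Pi_{cN}\cap\com$ such that $\|f-P\|\le c\eps h$.
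\end{theorem}

\begin{proof}
Inequalities involving $f'$ are understood a.e. Let $a_j$ be the midpoint of $I_j$, and let $\Lambda_j$, $\Omega_j$, $T_j$ and $Q_j$ be the objects of Section~\ref{local} for $a=a_j$. Put $A_j:=\|T_j\|_{I_j}$. By \eqref{tame} and Lemma~\ref{localpol},
\[
|f'-T_j|\le c\eps\Lambda_j^c,\qquad |f'|\le c(A_j+\eps)\Lambda_j^c,\qquad |f'-Q_j|\le c\eps\Omega_j^c .
\]
Since $\Lambda_j(x)/2\le\Omega_j(x)\le1+N\dist(x,I_j)$, we can choose $\gamma$ in Lemma~\ref{unity} so large that
\begin{equation}\label{weights}
\phi_j|f'-Q_j|\le C_1\eps\Lambda_j^{-3},\qquad \phi_j|f'|\le c(A_j+\eps)\Lambda_j^{-3}\qquad\text{on }I .
\end{equation}
We also have $\phi_j\ge1/C_0$ on $I_j$. By Markov's inequality, there is an interval $I_j'\subset I_j$ of length $\eta h$ on which $|T_j|\ge A_j/2$. Hence, for a suitable $C_2$,
\begin{equation}\label{large}
|f'|\ge A_j/4\ \text{ on }I_j',\quad\text{provided that }A_j\ge C_2\eps .
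\end{equation}
Set $B:=\max\{C_2,4C_0C_1/\eta\}$. We call $j$ \emph{large} if $A_j>B\eps$, and define
\[
\theta_j:=\begin{cases}1-B\eps/A_j,& j\text{ large},\\ 0,&\text{otherwise},\end{cases}
\qquad Q:=\sum_j\theta_j\phi_jQ_j .
\]
Then $Q\in\Pi_{cN}$, $Q\pi_Y\ge0$ on $I$, and
\begin{equation}\label{split}
f'-Q=\sum_j(1-\theta_j)\phi_jf'+\sum_{j\text{ large}}e_j,\qquad e_j:=\theta_j\phi_j(f'-Q_j).
\end{equation}
The first sum is small and has the correct sign. The functions $e_j$ are small but may have the wrong sign. We now move the integral of each $e_j$ to $I_j'$, where the first sum can absorb it.

For large $j$, let
\[
b_j:=\frac{\chi_{I_j'}}{\eta h}\int_Ie_j ,
\]
and put
\[
\tilde g:=\sum_j(1-\theta_j)\phi_jf'+\sum_{j\text{ large}}b_j .
\]
By \eqref{weights}, $\int_I|e_j|\le C_1\eps h$, so that $|b_j|\le C_1\eps/\eta$. On $I_j'$, \eqref{large} and the choice of $B$ give
\[
(1-\theta_j)\phi_j|f'|\ge\frac{B\eps}{4C_0}\ge|b_j| .
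\]
The intervals $I_j'$ do not overlap, and therefore $\tilde g\pi_Y\ge0$ a.e. Moreover, $(1-\theta_j)(A_j+\eps)\le(B+1)\eps$ for every $j$, and $\sum_j\Lambda_j^{-2}\le c$. Hence $|\tilde g|\le c\eps$ by \eqref{weights}.

Thus $F(x):=f(-1)+\int_{-1}^x\tilde g$ belongs to $\com$, and $\omega(F,1/N)\le c\eps/N$. Theorem~\ref{step} provides $P_0\in\Pi_{cN}\cap\com$ with
\begin{equation}\label{small}
\|F-P_0\|\le cm\eps/N=c\eps h .
\end{equation}

Each difference $e_j-b_j$ has integral zero over $I$ and is bounded in modulus by $c\eps\Lambda_j^{-3}$. Integrating over $[-1,x]$ if $x\le a_j$, and over $[x,1]$ otherwise, we find that
\[
\Bigl|\int_{-1}^x(e_j-b_j)\Bigr|\le c\eps h\Lambda_j^{-2}(x).
\]
By \eqref{split}, it follows that
\[
\Bigl|f(x)-F(x)-\int_{-1}^xQ\Bigr|\le\sum_{j\text{ large}}\Bigl|\int_{-1}^x(e_j-b_j)\Bigr|\le c\eps h .
\]
Together with \eqref{small}, this shows that $P(x):=P_0(x)+\int_{-1}^xQ$ is the required polynomial.
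\end{proof}

The next lemma is needed only for the cases $r=0$ and $r=1$ of Theorem~\ref{separated}.

\begin{lemma}\label{smoothing}
Let $d(Y)\ge h$. Suppose that $g_0:I\to\mathbb R$ vanishes on $Y$, that $g_0\pi_Y\ge0$, and that on each subinterval of $I$ of length $\le2h$ the function $g_0$ is within $\eps$ of some polynomial from $\Pi_2$. Then there is $g\in C^3(I)$ such that $g\pi_Y\ge0$, $\|g-g_0\|\le c\eps$ and $\|g'''\|\le c\eps h^{-3}$.
\end{lemma}

\begin{proof}
Take a smooth nonnegative partition of unity $\{\zeta_j\}$ on $I$ such that $\zeta_j$ is supported in a closed interval $B_j\subset I$ of length $h/4$, the $B_j$ have bounded overlap, and $\|\zeta_j^{(i)}\|\le ch^{-i}$ for $i\le3$.

For each $j$ there is $T_j\in\Pi_2$ with $T_j\pi_Y\ge0$ and $|g_0-T_j|\le c\eps$ on $B_j$. If $B_j\cap Y=\emptyset$, add $\eps$ or $-\eps$ to a polynomial given by the hypothesis. If $y\in B_j\cap Y$, let $T_j$ interpolate $g_0$ at $y$ and $y\pm h/2$. Then $T_j(x)/(x-y)$ is linear and has the required sign at $y\pm h/2$, and hence also between these points.

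Put $g:=\sum_j\zeta_jT_j$. Only the bound for $g'''$ needs a proof. Given $x\in I$, let $T\in\Pi_2$ be within $\eps$ of $g_0$ on $I\cap[x-h,x+h]$. Then $g'''(x)=\sum_j(\zeta_j(T_j-T))'''(x)$. If $x\in B_j$, then $\|T_j-T\|_{B_j}\le c\eps$, and the bound follows from Markov's inequality.
\end{proof}

\section{Lower estimates}\label{lower}

Here the constants depend only on $r$. We repeatedly use the standard inequality
\begin{equation}\label{psi}
t\,\psi(u)\le2u\,\psi(t),\quad 0<t\le u .
\end{equation}
There are two separate obstacles to comonotone approximation. The first is that a cluster of $s$ extrema forces the polynomial to be flat on an interval of length about $s/n$.

\begin{lemma}\label{cluster}
If $r\in\N_0$, $s\in\N$ and $n\ge\max\{r,s\}$, then $\E_n(r,\psi,s)\ge c(s/n)^r\psi(s/n)$.
\end{lemma}

\begin{proof}
{\bf Case $s\ge r$.} Put
\[
p:=s+1-r,\qquad \eta:=\frac1{12(r+1)},\qquad \delta:=\frac{\eta p}n,\qquad A:=\frac{\psi(\delta)}2,\qquad E:=\frac{A\delta^r}{4(r+1)!}.
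\]
Then $p\ge s/(r+1)$ and $\delta<1$. Define $f$ by $f=0$ on $[-1,0]$ and $f^{(r)}(x)=A\min\{x/\delta,1\}$ on $[0,1]$, with $f\in C^r(I)$. By \eqref{psi}, $f\in W^rH^\psi$. Also, $f\in\com$ for every $Y\subset(-1,0)$, and
\[
|f(x)|\le\frac{A|x|^r}{r!},\qquad f(\delta)=\frac{A\delta^r}{(r+1)!}.
\]
It suffices to show that $E_n^{(1)}(f,Y)\ge E$ for some $Y\in\Y_s$, $Y\subset(-1,0)$.

Assume the contrary, let $Y$ shrink to $0$, and pass to a convergent subsequence of the approximating polynomials. We obtain $P\in\Pi_n$ such that $\|f-P\|\le E$ and $P'$ is divisible by $x^s$. The polynomial $V(x):=(P(x)-P(0))/x^r$ is divisible by $x^p$ and satisfies
\begin{equation}\label{V}
V(\delta)\ge\frac A{2(r+1)!},\qquad |V(x)|\le\frac{2A}{r!}\quad\text{for }\delta\le|x|\le1 .
\end{equation}
Bernstein's bound for the growth of a polynomial gives, for complex $z$,
\[
|V(z)|\le\|V\|\bigl(|z|+\sqrt{|z|^2+1}\bigr)^n\le\|V\|e^{n|z|}.
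\]
Applying the maximum principle to $V(z)/z^p$ in the disc $|z|\le p/n$, we get
\[
|V(x)|\le(e\eta)^p\|V\|<\frac{\|V\|}{4(r+1)},\quad |x|\le\delta .
\]
So $\|V\|$ is attained for $|x|\ge\delta$, whence $\|V\|\le2A/r!$. But then $V(\delta)<A/(2(r+1)!)$, contrary to \eqref{V}.

{\bf Case $s<r$.} Let $f_0(x):=\alpha\cos\pi nx$, where $\alpha:=(2\pi)^{-1}(\pi n)^{-r}\psi(1/n)$. By \eqref{psi}, $f_0\in W^rH^\psi$. Choose $Y\in\Y_s$ among the zeros of $f_0'$. Then $f_0'/\pi_Y$ is bounded, and so $f(x):=f_0(x)+K\int_0^x\pi_Y$ is in $\com$ for large $K$. The added polynomial has degree $s+1\le r\le n$. It therefore changes neither $\omega(f_0^{(r)},\cdot)$ nor the distance to $\Pi_n$. This distance is $\alpha$, since $f_0$ has $2n+1$ points of alternation. As $s<r$, we have $\alpha\ge c(s/n)^r\psi(s/n)$.
\end{proof}

The second obstacle is that a polynomial cannot follow a function across short isolated intervals of monotonicity, and the resulting errors add up.

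\begin{lemma}\label{drift}
If $2\le s\le n$, then $\E_n(0,\psi,s)\ge\frac1{36}\min\{s\psi(1/n),\psi(1)\}$.
\end{lemma}

\begin{proof}
By a theorem of Fej\'er \cite{Fe}, the quadrature rule for $\int_I$ with nodes $\xi_l:=\cos\frac{(2l-1)\pi}{2n}$, $1\le l\le n$, that is exact on $\Pi_{n-1}$ has positive weights. The nodes in $[-1/2,1/2]$ are more than $1/n$ apart.

Let $q:=\lfloor s/2\rfloor$. The $q$ closed intervals of length $1/n$ with left endpoints $-1/2+i/q$, $0\le i<q$, lie in $[-1/2,1/2]$ and are at least $1/s$ apart. Each contains at most one node, and hence contains a closed interval $B_i$ of length $1/(3n)$ without nodes. Let $Y$ consist of the endpoints of the $B_i$ and, if $s$ is odd, of one more point of $(-1,-1/2)$ to the left of all nodes.

Put $\delta:=\frac16\min\{\psi(1/n),\psi(1)/s\}$. Let $f$ be a continuous function that decreases linearly by $\delta$ on each $B_i$ and is locally constant elsewhere. Then $f\in\com$ and $\omega(f,t)\le\delta\min\{3nt,st+1\}$. By \eqref{psi}, the first bound is at most $\psi(t)$ for $t\le1/n$, and the second is at most $\psi(t)$ for $1/n\le t\le2$. So $f\in W^0H^\psi$.

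If $P\in\Pi_n\cap\com$, then $P'(\xi_l)\ge0$ for all $l$, and the quadrature rule gives $P(1)\ge P(-1)$. Since $f(-1)-f(1)=q\delta$, we conclude that $\|f-P\|\ge q\delta/2\ge s\delta/6$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

In the first two proofs, $\lambda\ge1$ is a constant such that the polynomials in Theorems~\ref{step} and~\ref{global} have degree $\le\lambda N$, and we take $N:=n/\lambda$. If the value assigned below to $\eps$ is zero, we use an arbitrary $\eps>0$ instead and let it tend to zero.

\begin{proof}[Proof of Theorem~\ref{crowded}]
Let $r=0$. If $N\ge1$, the estimate follows from Theorem~\ref{step}. If $N<1$, then $n<\lambda$, and the constant $f(0)$ is a suitable approximation.

Let $r\ge1$, $g:=f'$ and $h:=m/N=\lambda m/n$. If $h\le1$, then $N\ge1$, and Theorem~\ref{global} in case (A), with $\eps:=h^{r-1}\omega(f^{(r)},h)$, gives
\[
E_n^{(1)}(f,Y)\le ch^r\omega(f^{(r)},h)\le c(m/n)^r\omega(f^{(r)},m/n).
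\]
If $h>1$, it is enough to prove that $E_r^{(1)}(f,Y)\le c\mu$, where $\mu:=\omega(f^{(r)},2)$. Choose distinct points $z_1,\dots,z_r\in I$, the first $\min\{r,s\}$ of which belong to $Y$. Let $\mathcal L\in\Pi_{r-1}$ interpolate $g$ at these points. By \eqref{divdif},
\[
|g(x)-\mathcal L(x)|\le\mu\prod_{i=1}^{r-1}|x-z_i|,\quad x\in I .
\]
If $s\ge r$, then $\mathcal L\equiv0$, and we approximate $f$ by $f(0)$. If $s<r$, then $|g-\mathcal L|\le2^{r-1}\mu|\pi_Y|$. In this case the polynomial $P\in\Pi_r$ with $P(0)=f(0)$ and $P'=\mathcal L+2^{r-1}\mu\pi_Y$ is in $\com$, and $\|f-P\|\le c\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separated}]
If $n\ge\lambda/d(Y)$, then $m=1$ and $h=1/N\le d(Y)\le1$. It suffices to prove that $E_n^{(1)}(f,Y)\le ch^r\omega_k(f^{(r)},h)$.

If $r\ge2$, we apply Theorem~\ref{global} in case (B), with $g:=f'$, with $k+r-2$ in place of $k$, and with $\eps:=h^{r-1}\omega_k(f^{(r)},h)$. This is possible because $\omega_{k+r-2}(f'',h)\le h^{r-2}\omega_k(f^{(r)},h)$.

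If $r=1$ and $k\le3$, then, by Whitney's inequality, $g_0:=f'$ satisfies the assumptions of Lemma~\ref{smoothing} with $\eps:=c\,\omega_k(f',h)$. The function $g$ from that lemma satisfies (A) with $3$ in place of $r$ and $c\eps$ in place of $\eps$. Hence Theorem~\ref{global} applies.

If $r=0$ and $k\le2$, divide each $[y_{i+1},y_i]$ into equal parts with lengths in $[h,2h]$, and let $\tilde f$ be the piecewise linear interpolant of $f$ at the resulting knots. Then $\tilde f\in\com$. By Whitney's inequality, $\|f-\tilde f\|\le c\,\omega_k(f,h)$, and adjacent slopes of $\tilde f$ differ by at most $c\,\omega_k(f,h)/h$. The two slopes at a point of $Y$ have a nonpositive product, so both obey this bound as well. Let $g_0:=\tilde f'$, with the value $0$ on $Y$ and a one-sided limit at the other knots. Then Lemma~\ref{smoothing} applies with $\eps:=c\,\omega_k(f,h)/h$, and it remains to use Theorem~\ref{global} for $\tilde f$ as in the previous case.
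\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $m\le s$, the upper estimates follow from Theorem~\ref{crowded} and, for $r=0$, from the trivial bound $\|f-f(0)\|\le\psi(1)$. The lower estimates are given by Lemma~\ref{cluster} if $r\ge1$ or $s=1$, and by Lemma~\ref{drift} if $r=0$ and $s\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bounds follow from Theorem~\ref{crowded} and the inequalities $\omega(f^{(r)},s/n)\le s\,\omega(f^{(r)},1/n)$ and $\omega(f^{(r-1)},t)\le t\|f^{(r)}\|_{L_\infty(I)}$. For $\psi(t)=t$, Theorem~\ref{main} gives $\E_n(r,\psi,s)\sim(s/n)^{r+1}$ for every $n\ge\max\{r,s\}$. Using this for $r$ and for $r-1$, we obtain the two lower bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R. K. Beatson and D. Leviatan, \emph{On comonotone approximation}, Canad. Math. Bull. {\bf 26} (1983), 220--224.

\bibitem{Da} I. Daubechies, \emph{Orthonormal bases of compactly supported wavelets}, Comm. Pure Appl. Math. {\bf 41} (1988), 909--996.

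\bibitem{De} R. A. DeVore, \emph{Monotone approximation by polynomials}, SIAM J. Math. Anal. {\bf 8} (1977), 906--921.

\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, Berlin, 1993.

\bibitem{Fe} L. Fej\'er, \emph{Mechanische Quadraturen mit positiven Cotesschen Zahlen}, Math. Z. {\bf 37} (1933), 287--309.

\bibitem{GS} J. Gilewicz and I. A. Shevchuk, \emph{Comonotone approximation}, Fundam. Prikl. Mat. {\bf 2} (1996), 319--363 (Russian).

\bibitem{He} O. Herrmann, \emph{On the approximation problem in nonrecursive digital filter design}, IEEE Trans. Circuit Theory {\bf 18} (1971), 411--413.

\bibitem{Il} G. L. Iliev, \emph{Exact estimates for partially monotone approximation}, Anal. Math. {\bf 4} (1978), 181--197.

\bibitem{KLPS} K. A. Kopotun, D. Leviatan, A. Prymak and I. A. Shevchuk, \emph{Uniform and pointwise shape preserving approximation by algebraic polynomials}, Surv. Approx. Theory {\bf 6} (2011), 24--74.

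\bibitem{KLS} K. A. Kopotun, D. Leviatan and I. A. Shevchuk, \emph{Interpolatory pointwise estimates for monotone polynomial approximation}, J. Math. Anal. Appl. {\bf 459} (2018), 1260--1295.

\bibitem{KLS-update} K. A. Kopotun, D. Leviatan and I. A. Shevchuk, \emph{Uniform and pointwise shape preserving approximation (SPA) by algebraic polynomials: an update}, SMAI J. Comput. Math. {\bf S5} (2019), 99--108.

\bibitem{LS} D. Leviatan and I. A. Shevchuk, \emph{Coconvex approximation}, J. Approx. Theory {\bf 118} (2002), 20--65.

\bibitem{LS-per} D. Leviatan and I. O. Shevchuk, \emph{Shape preserving approximation of periodic functions -- Conclusion}, arXiv:2402.06103.

\bibitem{Le} B. Ja. Levin, \emph{Distribution of Zeros of Entire Functions}, revised ed., Amer. Math. Soc., Providence, RI, 1980.

\bibitem{Ne} D. J. Newman, \emph{Efficient co-monotone approximation}, J. Approx. Theory {\bf 25} (1979), 189--192.

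\bibitem{NPR} D. J. Newman, E. Passow and L. Raymon, \emph{Piecewise monotone polynomial approximation}, Trans. Amer. Math. Soc. {\bf 172} (1972), 465--472.

\bibitem{PR} E. Passow and L. Raymon, \emph{Monotone and comonotone approximation}, Proc. Amer. Math. Soc. {\bf 42} (1974), 390--394.

\end{thebibliography}

\end{document}
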